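\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\D}{\mathbf{D}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\keywords{Derived categories, Picard variety, actions of abelian varieties}
\subjclass[2020]{14F08, 14K30}

\begin{document}

\title[Stabilizers and the Picard variety]{Stabilizers of sheaves and the
Picard varieties of derived equivalent varieties}
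\author{Claude}
\date{Autonomous unpublished manuscript}

\setlength{\parskip}{.09 in}

\maketitle

\section{Introduction}

We work over $\mathbb{C}$, and write $\D(X) = \D^{\rm b}({\rm Coh}(X))$ when $X$ is a smooth
projective variety. Equivalences are understood to be exact and linear. The algebraic group
\[
R_X = \Aut^0(X) \times \Pic^0(X)
\]
acts on the isomorphism classes of objects of $\D(X)$, and Rouquier \cite{rouquier} proved that
the group and its action depend only on the category. The two factors can change under an
equivalence, but Popa and Schnell showed that they cannot change by much. For a connected
algebraic group $G$, let $\Alb(G)$ be the abelian variety obtained by dividing $G$ by its largest
connected affine subgroup. This note gives a short proof of their theorem.

\begin{theoremalpha}[\cite{ps}, Theorem A]\label{isogeny}
Suppose that $X$ and $Y$ are smooth projective varieties with equivalent derived categories.

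\noindent
(1) The abelian varieties $\Pic^0(X)$ and $\Pic^0(Y)$ are isogenous. Equivalently,
$\Alb(\Aut^0(X))$ is isogenous to $\Alb(\Aut^0(Y))$.

\noindent
(2) If $\Pic^0(X) \not\simeq \Pic^0(Y)$, then $X$ and $Y$ are \'etale locally trivial fibrations
whose bases are isogenous abelian varieties of positive dimension, and
$\chi(\OO_X) = \chi(\OO_Y) = 0$.
\end{theoremalpha}

The proof gives slightly more in (2): each fibration becomes a product after base change by an
isogeny. Since $h^0(X, \Omega_X^1)$ and $h^0(X, T_X)$ are the dimensions of the two factors of
$R_X$, part (1) has the following consequence, also from \cite{ps}.

\begin{corollaryalpha}
The numbers $h^0(X, \Omega_X^1)$ and $h^0(X, T_X)$ depend only on $\D(X)$.
\end{corollaryalpha}

We deduce Theorem \ref{isogeny} from a statement about a single variety, in which no equivalence
appears.

\begin{theoremalpha}\label{stabilizer}
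Let $X$ be a smooth projective variety. If an abelian subvariety $P \subseteq R_X$ fixes a nonzero
object of $\D(X)$, then there is a surjective homomorphism $\Pic^0(X) \to P$.
\end{theoremalpha}

Now $\Pic^0(X)$ itself fixes every skyscraper sheaf. Up to isogeny, it is therefore \emph{the
largest abelian subvariety of $R_X$ that fixes a nonzero object}, and this description is
preserved by equivalences.

Several proofs of all or part of Theorem \ref{isogeny} are known. The original one restricts the
Fourier-Mukai kernel to an orbit in $X \times Y$, and then applies Mukai's theory of
semi-homogeneous bundles \cite{mukai}. Both of its parts rely on the results of Nishi-Matsumura
\cite{matsumura} and Brion \cite{brion} on non-affine groups. The isogeny was extended by this
method to arbitrary fields in the appendix to \cite{honigs}, and to twisted categories by Lane
\cite{lane}. A Hodge-theoretic proof of the invariance of $h^{1,0}$ appears in \cite{abuaf2}.

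The shortest earlier proof known to us of the isogeny of Picard varieties is Abuaf's, in
\cite{abuaf1} \S3. He uses generators of $\D(X)$ to find a line bundle whose transform is
supported on all of $Y$, shows by taking determinants that this transform has finite stabilizer in
$\Pic^0(Y)$, and studies its orbit in Inaba's algebraic space of simple complexes. That argument
is also brief, and does not quote Rouquier's theorem, but it covers only the first assertion of
(1). To complete Theorem \ref{isogeny} one still had to use Rouquier's theorem and the structure
theory in \cite{ps} \S2.

Here the whole theorem is derived from Rouquier's theorem and textbook facts. We need no moduli
of complexes, generators, computations with kernels, or semi-homogeneous bundles, and we do not
use the Nishi-Matsumura theorem. There are two reasons for this. First, one need not look for an
object of full support: any nonzero object will do, because a sheaf has positive rank along each
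orbit contained in its support. Second, only abelian varieties have to act on $X$. For these, a
single construction, the pullback of an ample line bundle to the orbits, serves for both (1) and
(2). It is described in \S2, and the theorems are proved in \S3.

The subgroups $A$ and $B$ of \S3, and the idea of restricting to an orbit, are taken from
\cite{ps}. Bounding a stabilizer by means of a determinant is a classical device, applied to this
problem in \cite{abuaf1}; the same finiteness replaces Mukai's dimension count in \cite{lane}. The
statements in \S2 are known special cases of results in \cite{matsumura} and \cite{brion}, which
we prove directly.

\section{Actions of abelian varieties}

We write $\sim$ for isogeny, $\widehat{A} = \Pic^0(A)$ for the dual of an abelian variety $A$,
$t_a$ for translation by $a$, and $K^0$ for the neutral component of a group $K$. Three standard
facts will be used (see \cite{mumford}, \S4, \S6, \S8 and \S19).

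\begin{enumerate}
\item[(i)] (Rigidity.) Let $S$, $T$, $U$ be irreducible varieties, with $S$ complete. A morphism
$S \times T \to U$ that is constant on one slice $S \times \{t\}$ is constant on all such slices.
\item[(ii)] For a line bundle $N$ on $A$, the homomorphism $\phi_N \colon A \to \widehat{A}$,
$a \mapsto t_a^* N \otimes N^{-1}$, depends only on $N$ modulo $\Pic^0(A)$. It is an isogeny if
$N$ is ample; in particular $A \sim \widehat{A}$.
\item[(iii)] (Poincar\'e.) If $K$ is a closed subgroup of an abelian variety $P$, then
$P \sim K^0 \times P/K$. The simple factors of an abelian variety are unique up to isogeny, so
$C \times A \sim C \times B$ implies $A \sim B$.
\end{enumerate}

Let $X$ be a smooth projective variety, $H$ an ample line bundle on $X$, and
$A \subseteq \Aut^0(X)$ an abelian subvariety, that is, a complete connected subgroup. The orbit
maps $f_x \colon A \to X$, $a \mapsto ax$, satisfy
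\begin{equation}\label{orbit}
a \circ f_x = f_x \circ t_a = f_{ax}.
\end{equation}
We set $H_x = f_x^* H$.

\begin{lemma}\label{surjective}
For every $x \in X$, the line bundle $H_x$ is ample, and
$f_x^* \colon \Pic^0(X) \to \widehat{A}$ is surjective.
\end{lemma}

\begin{proof}
Let $S \subseteq A$ be the stabilizer of $x$. The action $S^0 \times X \to X$ is constant on
$S^0 \times \{x\}$, so by (i) every element of $S^0$ is the identity of $X$. Hence $S$ is finite,
the proper morphism $f_x$ is finite, and $H_x$ is ample. For $a \in A$, the bundle
$a^* H \otimes H^{-1}$ lies in $\Pic^0(X)$ because $A$ is connected, and \eqref{orbit} gives
\[
f_x^* \bigl( a^* H \otimes H^{-1} \bigr) = \phi_{H_x}(a).
\]
By (ii), every point of $\widehat{A}$ is of this form.
\end{proof}

Letting $x$ vary produces the fibration. The next lemma is needed only for part (2).

\begin{lemma}\label{fibration}
There is a morphism $p \colon X \to \widehat{A}$ whose base change by a suitable isogeny
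$A \to \widehat{A}$ is a projection $A \times Z \to A$. In particular $p$ is \'etale locally
trivial, and $\chi(\OO_X) = 0$ if $\dim A > 0$.
\end{lemma}

\begin{proof}
Fix $x_0 \in X$. The pullback of $H$ by the action $A \times X \to X$ restricts to $H_x$ on
$A \times \{x\}$. As $X$ is connected, we get a morphism
\[
p \colon X \to \widehat{A}, \qquad p(x) = H_x \otimes H_{x_0}^{-1}.
\]
By (ii) and Lemma \ref{surjective}, $\phi = \phi_{H_x}$ is an isogeny independent of $x$. Since
$H_{ax} = t_a^* H_x$ by \eqref{orbit}, we have
\[
p(ax) = p(x) + \phi(a).
\]
Let $Z$ be the scheme-theoretic fiber $p^{-1}(0)$. The formula shows that the automorphism
$(a,x) \mapsto (a, ax)$ of $A \times X$ carries $A \times Z$ onto $A \times_{\widehat{A}} X$,
which is the first assertion. Consequently $A \times Z \to X$ is finite \'etale of degree
$\deg \phi$, and Riemann-Roch and the K\"unneth formula give
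$\deg \phi \cdot \chi(\OO_X) = \chi(\OO_A) \cdot \chi(\OO_Z)$. This vanishes if $\dim A > 0$.
\end{proof}

One can also arrange for connected fibers. The cover $A \times Z \to X$ is Galois with group
$\ker \phi$. If $Z_0$ is a component of $Z$ and $\Gamma \subseteq \ker \phi$ is its stabilizer,
then $X = (A \times Z_0)/\Gamma$, and we may replace $p$ by the projection to $A/\Gamma$.

\section{Proof of the main result}

An element $\rho = (g, L)$ of $R_X$ acts on $\D(X)$ by $\rho \cdot E = g_*(L \otimes E)$, and we
say that it \emph{fixes} $E$ if $\rho \cdot E \simeq E$. The only fact we need about equivalences
is the following.\footnote{The references use the semidirect product. It is direct, since the
connected group $\Aut^0(X)$ fixes each torsion point of $\Pic^0(X)$, and these are dense.}

\begin{theorem}[\cite{rouquier}, Th\'eor\`eme 4.18; see also \cite{huybrechts}, Proposition 9.45]
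\label{rouquier}
An equivalence $\Phi \colon \D(X) \to \D(Y)$ between the derived categories of smooth projective
varieties induces an isomorphism of algebraic groups $F \colon R_X \to R_Y$ such that
$\Phi(\rho \cdot E) \simeq F(\rho) \cdot \Phi(E)$ for all $\rho \in R_X$ and $E \in \D(X)$.
\end{theorem}

We begin with the statement about one variety.

\begin{proof}[Proof of Theorem \ref{stabilizer}]
Let $A$ be the image of $P$ in $\Aut^0(X)$, and let $K = P \cap \Pic^0(X)$, so that
$A \simeq P/K$. The action of $R_X$ commutes with taking cohomology sheaves, and so $P$ fixes a
nonzero coherent sheaf $\FF$. It follows that $\Supp \FF$ is stable under $A$, and that
$L \otimes \FF \simeq \FF$ for all $L \in K$.

Choose $x \in \Supp \FF$, and let $\GG = f_x^* \FF$ be the ordinary, underived pullback. Its
support is $f_x^{-1}(\Supp \FF) = A$, so its generic rank $r$ is positive. Since $A$ is smooth,
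$\det \GG = (\bigwedge^r \GG)^{\vee\vee}$ is a line bundle. Taking determinants in
$f_x^* L \otimes \GG \simeq \GG$, we find
\[
(f_x^* L)^{\otimes r} \simeq \OO_A \qquad \text{for all } L \in K.
\]
Thus the homomorphism $r f_x^* \colon \Pic^0(X) \to \widehat{A}$, which is surjective by Lemma
\ref{surjective}, factors through $\Pic^0(X)/K$. Using (ii) and (iii), we obtain the required
surjection as the composition
\[
\Pic^0(X) \sim K^0 \times \bigl( \Pic^0(X)/K \bigr) \twoheadrightarrow K^0 \times \widehat{A}
\sim K^0 \times A \sim P. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{isogeny}]
Let $\Phi \colon \D(X) \to \D(Y)$ be an equivalence. We use Theorem \ref{rouquier} to identify
$R_X$ and $R_Y$ with one group $R$, which contains both $P_X = \Pic^0(X)$ and $P_Y = \Pic^0(Y)$.

For any point $y \in Y$, the group $P_Y$ fixes the skyscraper sheaf $\OO_y$, and hence the nonzero
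object $\Phi^{-1}(\OO_y)$ of $\D(X)$. Theorem \ref{stabilizer} gives a surjection $P_X \to P_Y$.
By symmetry there is also a surjection $P_Y \to P_X$, so both are isogenies. Next, a connected
affine group maps trivially to any abelian variety, and therefore
\[
\Alb(\Aut^0(X)) \times P_X \simeq \Alb(R) \simeq \Alb(\Aut^0(Y)) \times P_Y.
\]
By (iii), the two assertions in (1) are equivalent. This proves (1).

For (2), put $K = P_X \cap P_Y$, and consider the abelian subvarieties
\[
A = P_Y/K \subseteq R/P_X = \Aut^0(X), \qquad B = P_X/K \subseteq R/P_Y = \Aut^0(Y).
\]
We have $K^0 \times A \sim P_Y \sim P_X \sim K^0 \times B$, and so $A \sim B$ by (iii). If $A$ and
$B$ are trivial, then $P_X = K = P_Y$. Otherwise both have positive dimension. Lemma
\ref{fibration} then makes $X$ and $Y$ into \'etale locally trivial fibrations over the isogenous
abelian varieties $\widehat{A}$ and $\widehat{B}$, and shows that
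$\chi(\OO_X) = \chi(\OO_Y) = 0$.
\end{proof}

\begin{remark}
The argument for (2) applies as soon as $P_X \neq P_Y$ as subgroups of $R$, even if the two are
abstractly isomorphic. Thus if $X$ has no finite \'etale cover of the form $A \times Z$, with $A$
a nonzero abelian variety, then for every equivalence $\D(X) \simeq \D(Y)$ the isomorphism $F$
maps $\Pic^0(X)$ onto $\Pic^0(Y)$.
\end{remark}

\end{document}
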